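\documentclass[10pt,twocolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\sign}{\mathrm{sign}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sc}{{\mathcal{S}^{\mathrm{c}}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\title{A Direct Proof of Sparsistency for $\ell_1$-Regularized $M$-Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Scarlett, Ravikumar and Cevher on the sparsistency of $\ell_1$-regularized $M$-estimators under the local structured smoothness condition (LSSC). We define an explicit retraction onto a ball of correctly supported vectors, and show with one tangent inequality that it strictly lowers the objective at every point it moves. Support recovery and the error bound follow together, without optimality conditions, a dual certificate, or a fixed point theorem. The same computation improves the constants, and one further estimate removes the uniqueness hypothesis.
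\end{abstract}

\section{Introduction}

This paper concerns estimators that minimize a convex loss plus an $\ell_1$ penalty. Such an estimator is \emph{sparsistent} if, with probability tending to one, its non-zero entries occupy the same positions as those of the true parameter. Proofs of sparsistency usually combine a concentration bound for the gradient of the loss with a deterministic recovery theorem. Our subject is the deterministic part.

For least squares, recovery is governed by the irrepresentability condition \cite{Meinshausen2006,Tropp2006,Wainwright2009,Zhao2006}. Corresponding results are available for logistic and graphical models \cite{Bach2010,Ravikumar2010,Ravikumar2011}, for generalized linear models \cite{Fan2011}, and for general convex losses \cite{Huang2012,Lee2015}. Li, Scarlett, Ravikumar and Cevher \cite[Theorem~5.1]{Li2015} proved a general theorem that bounds the third derivative of the loss only when two of its three arguments are supported on the true support. Their proof uses the primal-dual witness method of \cite{Wainwright2009}. It solves the problem restricted to the true support, localizes the solution, eliminates the error vector from the optimality conditions to check strict dual feasibility, and then excludes other minimizers.

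We replace these steps by one comparison. Let $\cB$ be the ball of correctly supported vectors in which the theorem places the estimator. For every $\beta \notin \cB$, we write down a point of $\cB$ with a smaller objective value. All minimizers therefore lie in $\cB$, and every point of $\cB$ has the required signs and accuracy. The argument consists of Definition~\ref{def_retraction} and Appendix~\ref{app_main}, and uses only Taylor's formula, the tangent inequality for convex functions, elementary norm inequalities, and compactness.

The comparison point combines two known devices: projection onto the true support, as used by Tropp \cite{Tropp2004} for basis pursuit, and shrinkage towards the true parameter, as used by van de Geer \cite{vandeGeer2008} for error bounds. To our knowledge, they have not previously been combined to prove support recovery. Section~\ref{sec_discussion} gives a fuller account of related arguments.

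Section~\ref{sec_setup} fixes the setting and recalls the LSSC. Section~\ref{sec_retraction} defines the retraction, and Section~\ref{sec_examples} illustrates it. Section~\ref{sec_main} states the theorem, Section~\ref{sec_appl} gives a sharper form of it, and Section~\ref{sec_discussion} compares the proof with earlier ones. The appendices contain the proofs.

\section{Problem Setup} \label{sec_setup}

Let $\beta^* \in \R^p$ have support $\cS$, with $1 \leq |\cS| \leq s$.\footnote{If $\beta^* = 0$, condition~6 of Theorem~\ref{thm_main} and the tangent inequality at $0$ show at once that $0$ is the only minimizer.} Let $L_n$ be a convex loss built from $n$ observations, equal to $+\infty$ outside its domain $\dom L_n \subseteq \R^p$. For $\tau_n > 0$, put
\begin{equation}
F(\beta) := L_n(\beta) + \tau_n \norm{\beta}_1. \notag
\end{equation}
The estimator and its restricted counterpart are
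\begin{equation}
\hat{\beta}_n := \arg\min_{\beta \in \R^p} F(\beta), \quad
\check{\beta}_n := \arg\min_{\beta :\, \beta_{\Sc} = 0} F(\beta). \label{eq_estimators}
\end{equation}
The data are fixed throughout, so that all of our statements are deterministic.

\subsection*{Notations and Basic Definitions}

Subscripts $\cS$ and $\Sc$ select sub-vectors and sub-matrices. Signs are taken entrywise, with $\sign 0 = 0$. For a matrix $A$, we write $\norm{A}_q$ for the $\ell_q \to \ell_q$ operator norm, so that $\norm{A^T}_1 = \norm{A}_\infty$. The third derivative $D^3 f(x)$ is a symmetric trilinear form, and $D^3 f(x)[u,u]$ is the vector whose $j$-th entry is $D^3 f(x)[u,u,e_j]$, where $e_j$ is the $j$-th coordinate vector. We set $H := \nabla^2 L_n(\beta^*)$ and
\begin{equation}
\cB_r := \{ \beta \in \R^p : \beta_{\Sc} = 0, \ \norm{\beta - \beta^*}_2 \leq r \}. \notag
\end{equation}

\begin{defn}[LSSC \cite{Li2015}] \label{def_lssc}
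Let $f$ be three times continuously differentiable, and let $\cN \subseteq \dom f$ be an open neighborhood of $\beta^*$. We say that $f$ satisfies the \emph{$(\beta^*, \cN)$-LSSC} with parameter $K \geq 0$ if
\begin{equation}
\norm{D^3 f(x)[u,u]}_\infty \leq K \norm{u}_2^2 \notag
\end{equation}
whenever $x \in \cN$ and $u_{\Sc} = 0$.
\end{defn}

\section{Hessian Retraction} \label{sec_retraction}

The following map first projects onto the vectors supported on $\cS$, orthogonally with respect to $H$, and then shrinks the result into $\cB_r$.

\begin{defn}[Hessian retraction] \label{def_retraction}
Let $H_{\cS,\cS}$ be invertible, and let $r > 0$. Given $\beta \in \R^p$, define $w \in \R^p$ by
\begin{equation}
w_{\Sc} := \beta_{\Sc}, \qquad
w_{\cS} := - H_{\cS,\cS}^{-1} H_{\cS,\Sc} \, \beta_{\Sc}. \label{eq_w}
\end{equation}
The vector $\beta - \beta^* - w$ vanishes outside $\cS$. Write it as $(1+c)v$, with $c \geq 0$ as small as possible subject to $\norm{v}_2 \leq r$, and set
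\begin{equation}
\pi_r(\beta) := \beta^* + v \in \cB_r. \notag
\end{equation}
\end{defn}

By construction,
\begin{equation}
\beta - \pi_r(\beta) = cv + w, \qquad (Hw)_{\cS} = 0, \label{eq_split}
\end{equation}
and $\norm{v}_2 = r$ unless $c = 0$.

\section{Examples} \label{sec_examples}

The two examples below explain the choice of $w$. Neither is needed in the proofs.

\begin{exmp}
For $L_n(\beta) = \norm{y - X\beta}_2^2/(2n)$, we have $H = X^T X/n$. If $X_{\cS}$ is the matrix of columns indexed by $\cS$, then
\begin{equation}
(\beta - w)_{\cS} = (X_{\cS}^T X_{\cS})^{-1} X_{\cS}^T X \beta. \notag
\end{equation}
Thus the projection step regresses the fitted values $X\beta$ on the relevant columns.
\end{exmp}

\begin{exmp} \label{exmp_zeroing}
Simply deleting the entries outside $\cS$ can increase the objective. Let $\beta^* = (1,0)$, $\tau_n = \tau$, and
\begin{equation}
L_n(\beta^* + \delta) = \tfrac12 (\delta_1^2 + \delta_1 \delta_2 + \delta_2^2). \notag
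\end{equation}
At $\beta = (1 + 4\tau, -\tau)$ we have $F(\beta) = \tau + \frac{23}{2}\tau^2$, and deleting the second entry raises this to $\tau + 12\tau^2$. In contrast, for $r \geq 4\tau$ we have $\pi_r(\beta) = (1 + \frac72 \tau, 0)$, where $F$ equals $\tau + \frac{77}{8}\tau^2$.
\end{exmp}

\section{Deterministic Sufficient Conditions} \label{sec_main}

The following is Theorem~5.1 of \cite{Li2015}, with its hypotheses and constants unchanged. We prove it in Appendix~\ref{app_main}.

\begin{thm} \label{thm_main}
Assume that the restricted problem in \eqref{eq_estimators} has a unique solution $\check{\beta}_n$. Let $K \geq 0$, $\lambda_{\min} > 0$ and $\alpha \in (0,1]$, put
\begin{equation}
r_n := \frac{\alpha + 4}{\lambda_{\min}} \sqrt{s}\, \tau_n, \notag
\end{equation}
and assume the following.
\begin{enumerate}
\item \emph{(Smoothness)} The loss $L_n$ is convex and of class $C^3$, and the $(\beta^*, \cN)$-LSSC holds with parameter $K$ for a convex set $\cN \subseteq \dom L_n$.
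\item \emph{(Restricted Hessian)} $H_{\cS,\cS} \succeq \lambda_{\min} I$.
\item \emph{(Irrepresentability)} $\norm{H_{\Sc,\cS} H_{\cS,\cS}^{-1}}_\infty < 1 - \alpha$.
\item \emph{(Beta-min)} $|\beta^*_j| > r_n$ for every $j \in \cS$.
\item \emph{(Regularization)} With the convention $1/0 = \infty$,
\begin{equation}
\tau_n < \frac{\alpha \lambda_{\min}^2}{4 (\alpha + 4)^2 K s}. \notag
\end{equation}
\item \emph{(Gradient)} $\norm{\nabla L_n(\beta^*)}_\infty \leq \alpha \tau_n / 4$.
\item \emph{(Neighborhood)} $\cB_{r_n} \subseteq \cN$.
\end{enumerate}
Then $F$ has exactly one minimizer $\hat{\beta}_n$, and
\begin{equation}
\sign \hat{\beta}_n = \sign \beta^*, \qquad
\norm{\hat{\beta}_n - \beta^*}_2 \leq r_n. \notag
\end{equation}
\end{thm}

The conditions have distinct roles in the proof. Conditions 1, 5, 6 and 7 keep $\nabla L_n(b)$ within $\alpha\tau_n/2$ of $H(b - \beta^*)$, entrywise, for all $b \in \cB_{r_n}$. Given this, the projection step of $\pi_{r_n}$ contributes a decrease in $F$ by condition~3, and the shrinkage step contributes a decrease by condition~2. Condition~4 is used only to read off the signs.

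\section{Applications} \label{sec_appl}

The proof allows a smaller radius than $r_n$. Taking the radius
\begin{equation}
\rho_n := \frac{\alpha + 2}{2 \lambda_{\min}} \sqrt{s}\, \tau_n \notag
\end{equation}
gives the following, which is proved in Appendix~\ref{app_cor}.

\begin{cor} \label{cor_sharp}
Theorem~\ref{thm_main} remains true when the assumption on $\check{\beta}_n$ is dropped, $r_n$ is replaced throughout by $\rho_n$, and condition~5 is relaxed to
\begin{equation}
\tau_n < \frac{2 \alpha \lambda_{\min}^2}{(\alpha + 2)^2 K s}. \label{eq_tau_relaxed}
\end{equation}
\end{cor}

The error bound and the required signal strength are smaller than in Theorem~\ref{thm_main} by a factor of at least $10/3$, and the upper limit on $\tau_n$ is larger by a factor of more than $22$. In \cite{Li2015}, the uniqueness of $\check{\beta}_n$ is addressed separately for linear, logistic and gamma regression and for graphical models. The corollary makes those verifications unnecessary.

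\section{Discussion} \label{sec_discussion}

The proof in \cite{Li2015} has four lemmas. Two of them localize $\check{\beta}_n$, through a boundary argument and a cubic lower bound for the objective. The other two establish strict dual feasibility and deduce that $\hat{\beta}_n = \check{\beta}_n$. Lee, Sun and Taylor \cite{Lee2015} follow the same plan, assuming restricted strong convexity and a locally Lipschitz Hessian. The localization can instead be done by Brouwer's theorem \cite{Ravikumar2011} or Miranda's theorem \cite{Fan2011}, but the inactive coordinates must still be checked afterwards. In these arguments the gradient is expanded at an implicitly defined point, which has to be located first. We expand it at $\pi_r(\beta)$, which lies in $\cB_r$ by definition. As a result there is no localization stage, no subdifferential calculus, and no separate argument excluding minimizers with other supports.

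The ingredients of our proof have precedents. The Taylor estimate \eqref{eq_taylor} is the one used in \cite{Li2015}, and our bound on $\norm{w_{\cS}}_1$ is the transpose of the bound in the usual dual feasibility check. The closest primal arguments that we know are Tropp's, which concern linear measurements. In \cite{Tropp2004}, he compares the $\ell_1$ norm of a competing representation with that of its projection onto the true support. In \cite[Lemma~6]{Tropp2006}, with the correction in \cite{Tropp2009}, he treats penalized least squares by perturbing the restricted minimizer. The same projection appears alongside the optimality conditions in \cite[Section~6]{vandeGeer2009}. Shrinking towards the true parameter is a standard use of convexity \cite{vandeGeer2008,Rothman2008}. Finally, Fan and Li \cite{Fan2001} obtain sparsity for non-concave penalties by deleting the inactive entries, a comparison that fails here by Example~\ref{exmp_zeroing}. Our contribution is to apply one tangent inequality at the projected and shrunken point, which handles the non-quadratic loss, the support, and the error bound at once.

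The comparison uses smoothness only to obtain \eqref{eq_taylor}. It therefore applies verbatim to a non-smooth convex loss that has, at each $b \in \cB_r$, one subgradient at $\ell_\infty$ distance less than $\alpha\tau_n/2$ from $H(b - \beta^*)$, for a symmetric matrix $H$ satisfying conditions 2 and 3. It would be of interest to identify statistical models for which this is easy to verify.

\appendices

\section{Proof of Theorem \ref{thm_main}} \label{app_main}

We write $L$, $\tau$ and $\lambda$ for $L_n$, $\tau_n$ and $\lambda_{\min}$.

\begin{lem} \label{lem_descent}
Assume conditions 1, 2, 3 and 6, and let $r$ satisfy $\cB_r \subseteq \cN$ and
\begin{equation}
\lambda r \geq (1 + \alpha/2) \sqrt{s}\, \tau, \qquad K r^2 < \alpha \tau / 2. \label{eq_radius}
\end{equation}
Then $F(\pi_r(\beta)) < F(\beta)$ for every $\beta \notin \cB_r$.
\end{lem}

\begin{proof}
Take $w$, $c$ and $v$ from Definition~\ref{def_retraction}, and put $b := \beta^* + v$ and $d := \beta - b = cv + w$. By Taylor's formula, $\nabla L(b) = Hv + \xi$, where
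\begin{equation}
\xi = \nabla L(\beta^*) + \int_0^1 (1-t)\, D^3 L(\beta^* + tv)[v,v] \, \mathrm{d}t. \notag
\end{equation}
Since $v_{\Sc} = 0$ and $\beta^* + tv \in \cB_r$, condition~6 and the LSSC give
\begin{equation}
\epsilon := \norm{\xi}_\infty \leq \alpha\tau/4 + K r^2/2 < \alpha\tau/2. \label{eq_taylor}
\end{equation}
We have $\ip{v}{Hw} = 0$ by \eqref{eq_split}, and $c\norm{v}_2^2 = cr^2$. Hence $\ip{Hv}{d} \geq c \lambda r^2$ by condition~2. Transposing the matrix in condition~3 gives $\norm{w_{\cS}}_1 \leq (1-\alpha) \norm{\beta_{\Sc}}_1$, and so
\begin{equation}
\norm{d_{\cS}}_1 \leq c r \sqrt{s} + (1-\alpha) \norm{\beta_{\Sc}}_1. \notag
\end{equation}
Now apply the tangent inequality to $L$ at $b$, and the triangle inequality to the penalty. As $b_{\Sc} = 0$ and $d_{\Sc} = \beta_{\Sc}$,
\begin{align}
&F(\beta) - F(b) \notag \\
&\ \geq \ip{Hv + \xi}{d} + \tau \norm{\beta_{\Sc}}_1 - \tau \norm{d_{\cS}}_1 \notag \\
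&\ \geq c \lambda r^2 + (\tau - \epsilon) \norm{\beta_{\Sc}}_1 - (\tau + \epsilon) \norm{d_{\cS}}_1 \notag \\
&\ \geq \big[ \lambda r - (\tau + \epsilon) \sqrt{s} \big] c r
  + \big[ \alpha \tau - (2 - \alpha) \epsilon \big] \norm{\beta_{\Sc}}_1. \notag
\end{align}
Both brackets are positive, by \eqref{eq_radius} and \eqref{eq_taylor}. Moreover, $c$ and $\beta_{\Sc}$ cannot both vanish, since that would give $\beta = b \in \cB_r$. Thus $F(\beta) > F(b)$.
\end{proof}

To deduce the theorem, take $r = r_n$. Then $\lambda r = (\alpha + 4)\sqrt{s}\,\tau$, and condition~5 says that $K r^2 < \alpha\tau/4$. Together with condition~7, this shows that the lemma applies.

The continuous function $F$ attains a minimum on the compact set $\cB_r$. By the lemma, this minimum is global, and every global minimizer lies in $\cB_r$. Every global minimizer therefore also solves the restricted problem, and so equals $\check{\beta}_n$. Finally, each point of $\cB_r$ is within distance $r$ of $\beta^*$, vanishes outside $\cS$, and has the signs of $\beta^*$ on $\cS$ by condition~4. \hfill $\square$

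\section{Proof of Corollary \ref{cor_sharp}} \label{app_cor}

For $r = \rho_n$, the first relation in \eqref{eq_radius} is an equality and the second is \eqref{eq_tau_relaxed}. The preceding argument therefore shows that minimizers exist, lie in $\cB_r$, and have the correct signs. Only uniqueness remains.

Let $\beta^* + v \in \cB_r$ and $u_{\Sc} = 0$. By condition~2 and the LSSC,
\begin{align}
&\ip{u}{\nabla^2 L(\beta^* + v) u} \notag \\
&\quad = \ip{u}{Hu} + \int_0^1 D^3 L(\beta^* + tv)[u,u,v] \, \mathrm{d}t \notag \\
&\quad \geq (\lambda - K \norm{v}_1) \norm{u}_2^2. \notag
\end{align}
By \eqref{eq_tau_relaxed}, $K\norm{v}_1 \leq K \sqrt{s}\, r < \alpha\lambda/(\alpha + 2) < \lambda$. Hence $F$ is strictly convex on $\cB_r$, and its minimizer is unique. \hfill $\square$

\begin{thebibliography}{99}

\bibitem{Bach2010}
F.~Bach, ``Self-concordant analysis for logistic regression,'' \emph{Electron. J. Stat.}, vol.~4, pp.~384--414, 2010.

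\bibitem{Fan2001}
J.~Fan and R.~Li, ``Variable selection via nonconcave penalized likelihood and its oracle properties,'' \emph{J. Amer. Statist. Assoc.}, vol.~96, no.~456, pp.~1348--1360, 2001.

\bibitem{Fan2011}
J.~Fan and J.~Lv, ``Nonconcave penalized likelihood with NP-dimensionality,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~5467--5484, 2011.

\bibitem{Huang2012}
J.~Huang and C.-H. Zhang, ``Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications,'' \emph{J. Mach. Learn. Res.}, vol.~13, pp.~1839--1864, 2012.

\bibitem{Lee2015}
J.~D. Lee, Y.~Sun, and J.~E. Taylor, ``On model selection consistency of regularized M-estimators,'' \emph{Electron. J. Stat.}, vol.~9, no.~1, pp.~608--642, 2015.

\bibitem{Li2015}
Y.-H. Li, J.~Scarlett, P.~Ravikumar, and V.~Cevher, ``Sparsistency of $\ell_1$-regularized $M$-estimators,'' in \emph{Proc. AISTATS}, PMLR vol.~38, 2015, pp.~644--652; arXiv:1410.7605.

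\bibitem{Meinshausen2006}
N.~Meinshausen and P.~B\"uhlmann, ``High-dimensional graphs and variable selection with the Lasso,'' \emph{Ann. Statist.}, vol.~34, no.~3, pp.~1436--1462, 2006.

\bibitem{Ravikumar2010}
P.~Ravikumar, M.~J. Wainwright, and J.~D. Lafferty, ``High-dimensional Ising model selection using $\ell_1$-regularized logistic regression,'' \emph{Ann. Statist.}, vol.~38, no.~3, pp.~1287--1319, 2010.

\bibitem{Ravikumar2011}
P.~Ravikumar, M.~J. Wainwright, G.~Raskutti, and B.~Yu, ``High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence,'' \emph{Electron. J. Stat.}, vol.~5, pp.~935--980, 2011.

\bibitem{Rothman2008}
A.~J. Rothman, P.~J. Bickel, E.~Levina, and J.~Zhu, ``Sparse permutation invariant covariance estimation,'' \emph{Electron. J. Stat.}, vol.~2, pp.~494--515, 2008.

\bibitem{Tropp2004}
J.~A. Tropp, ``Greed is good: Algorithmic results for sparse approximation,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, pp.~2231--2242, 2004.

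\bibitem{Tropp2006}
J.~A. Tropp, ``Just relax: Convex programming methods for identifying sparse signals in noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, pp.~1030--1051, 2006.

\bibitem{Tropp2009}
J.~A. Tropp, ``Corrigendum in `Just relax: Convex programming methods for identifying sparse signals in noise','' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, pp.~917--918, 2009.

\bibitem{vandeGeer2008}
S.~A. van de Geer, ``High-dimensional generalized linear models and the lasso,'' \emph{Ann. Statist.}, vol.~36, no.~2, pp.~614--645, 2008.

\bibitem{vandeGeer2009}
S.~A. van de Geer and P.~B\"uhlmann, ``On the conditions used to prove oracle results for the Lasso,'' \emph{Electron. J. Stat.}, vol.~3, pp.~1360--1392, 2009.

\bibitem{Wainwright2009}
M.~J. Wainwright, ``Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso),'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, pp.~2183--2202, 2009.

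\bibitem{Zhao2006}
P.~Zhao and B.~Yu, ``On model selection consistency of Lasso,'' \emph{J. Mach. Learn. Res.}, vol.~7, pp.~2541--2563, 2006.

\end{thebibliography}

\end{document}
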